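# Oscillations in interacting trapped Fermi gases in isotropic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the de Haas–van Alphen-type oscillations of a dilute two-component Fermi gas in a 3-dimensional isotropic harmonic trap from the many-body Hamiltonian. The repulsive pair potential is treated without a mean-field, pseudopotential or Born approximation. We take the particle number $N$ large, with the temperature and the interaction energy per particle both comparable to the level spacing. The chemical potential is obtained with an error that is $o(1)$ in units of the spacing. The entropy, and the specific heat integrated over any fixed temperature interval, are obtained with vanishing relative error. Each harmonic of the ideal gas result is multiplied by an explicit factor that depends on the potential only through its scattering length. This proves the supershell beats predicted by Hartree–Fock theory.

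## I. Introduction

Atomic Fermi gases are prepared in traps that are very nearly harmonic, and their single-particle levels therefore form highly degenerate shells. The smooth thermodynamics of the ideal gas was given by Butts and Rokhsar [1]. Schneider and Wallis [2] found numerically that the shells produce steps in the chemical potential. Toms [3] explained the steps as an analogue of the de Haas–van Alphen effect, obtained Fourier series for the particle number and specific heat, and later treated anisotropic traps [4]. All of this concerns free particles. Ref. [3] closes by asking for a treatment of the interacting multi-component gas in the spirit of Luttinger's work on electrons [5].

The existing answers use mean-field theory with a contact pseudopotential. Bruun and Burnett [6] found that interactions smooth the steps, and Heiselberg and Mottelson [7] calculated the splitting of the shells. Yu *et al.* [8] found a beating, or supershell, pattern in Hartree–Fock energies. Brack *et al.* [9] and Ögren and Heiselberg [10] explained it semiclassically, using Creagh's modulation factor [11]. Closed-shell energies are also known exactly to first order in the interaction [12].

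It is not evident that these calculations are accurate enough. In oscillator units the beats occur when the scattering length $a$ is of order $\mu^{-3/2}$, where $\mu$ is the chemical potential. The energy is then of order $\mu^4$, the interaction energy of order $\mu^3$, and the shell term only of order $\mu^2$. The Huang–Yang correlation energy $N\mu(k_Fa)^2$, which mean-field theory omits, is also of order $\mu^2$. Rigorous first-order results, for the uniform gas [13,14] and the trapped gas [15], do not reach this accuracy. The recent proofs of the Huang–Yang term [16,17] concern the uniform gas. We know of no previous derivation of the shell oscillations of a dilute gas from its many-body Hamiltonian.

The purpose of the present paper is to give one. We never compute the total energy. Instead we estimate the energy needed to remove or add one particle near the Fermi level, and use correlation inequalities to determine the state there. The inequalities are variants of the energy–entropy balance, whose use for mean-field models goes back to Ref. [18]. The use of the scattering solution at high momenta follows Ref. [19], and the use of a Jastrow factor around well separated particles follows Ref. [13].

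Section II describes the model and the method. In Sec. III we estimate the removal and addition energies. Section IV gives the particle number, entropy, chemical potential and specific heat; the main results are Eqs. (2.5), (4.9), (4.10) and (4.11). Section V discusses their consequences and limitations.

## II. General method

### A. The model

We set $\hbar$, the mass, the trap frequency and the Boltzmann constant equal to one. Let $h=\frac12(-\Delta+x^2)$ on $\mathbb R^3$, and let $d\Gamma_\sigma$ denote second quantization for the component $\sigma=\uparrow,\downarrow$. As in Ref. [6], only unlike particles interact. The grand canonical Hamiltonian is $H=K+\mathcal V$, with

$$K=\sum_\sigma d\Gamma_\sigma(h-\mu)-\text{const},\qquad \mathcal V=\iint V(x-y)\,\psi_\uparrow^\dagger\psi_\uparrow(x)\,\psi_\downarrow^\dagger\psi_\downarrow(y)\,dx\,dy. \tag{2.1}$$

The constant makes $K$ vanish on the Fermi sea, in which the levels $h\le\mu$ are filled. Thus $K\ge0$ is the energy of the particles and holes. Both particle numbers are conserved, so we may take fields of different components to commute. We write $W=V*(\psi_\downarrow^\dagger\psi_\downarrow)$ and $W'=V*(\psi_\uparrow^\dagger\psi_\uparrow)$.

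The potential is $V(x)=\ell^{-2}V_1(x/\ell)$, where $V_1\ge0$ is fixed, nonzero, bounded, radial and supported in the unit ball. This describes a fixed physical potential in a trap whose size varies. Let $f$ solve $(-\Delta+V)f=0$, with $f=1-a/|x|$ for $|x|\ge\ell$. Then [13] $0\le f\le1$ and

$$1-f=(-\Delta)^{-1}(Vf)\le \frac a{|x|},\qquad \int Vf=\int(|\nabla f|^2+Vf^2)=g\equiv4\pi a. \tag{2.2}$$

We let $\mu\to\infty$ with $T=1/\beta$ and

$$\lambda=\frac{2a}{3\pi}(2\mu)^{3/2} \tag{2.3}$$

in arbitrary compact subsets of $(0,\infty)$. Thus $\ell$, $g$ and $\|V\|_1$ are all of order $\mu^{-3/2}$. Constants implied by $\lesssim$ depend only on these compact sets and on $V_1$.

The Gibbs state is $\varrho=e^{-\beta H}/Z$, with expectation $\langle\cdot\rangle$, mean total particle number $N$ and entropy $S$. Let $n_0(x)$ be the density of one component in the Fermi sea, and put

$$U=gn_0,\qquad \tilde h=h+U-\mu. \tag{2.4}$$

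With $F(e)=(e^{\beta e}+1)^{-1}$ and $s(n)=-n\ln n-(1-n)\ln(1-n)$, we will prove that

$$\boxed{N=2\operatorname{tr}F(\tilde h)+O(\mu^{2-1/100}),\qquad S=2\operatorname{tr}s(F(\tilde h))+O(\mu^{2-1/100}).} \tag{2.5}$$

The shell terms in both quantities are of order $\mu^2$.

Below, $\|\cdot\|$ is the operator norm. For operator-valued functions of position we set $(X,Y)=\int dy\,\langle X(y)^\dagger Y(y)\rangle$ and $\|X\|_\varrho=(X,X)^{1/2}$. The operator $c(\varphi)$ annihilates an $\uparrow$ particle in the orbital $\varphi$, and $\|c(\varphi)\|=\|\varphi\|_2$. By symmetry, every estimate for one component holds for the other.

### B. Correlation inequalities

For a real number $e$ and an operator $X$ with $\langle\{X,X^\dagger\}\rangle\le1$, define

$$M_-(X)=\langle X^\dagger[H,X]\rangle+e\langle X^\dagger X\rangle,\qquad M_+(X)=\langle X[H,X^\dagger]\rangle-e\langle XX^\dagger\rangle. \tag{2.6}$$

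Both vanish if $X$ annihilates a free particle of energy $e$. Let $E_n$ and $p_n$ be the eigenvalues of $H$ and $\varrho$. Let $\nu$ be the measure with weight $(p_m+p_n)|X_{mn}|^2$ at $\omega=E_n-E_m$. Its mass is at most one, $\langle X^\dagger X\rangle=\int F\,d\nu$, and

$$M_-=\int(e-\omega)F(\omega)\,d\nu,\qquad M_+=\int(\omega-e)(1-F(\omega))\,d\nu. \tag{2.7}$$

Since $(\omega-e/2)F(\omega)\le Te^{-\beta e/2}$, and similarly with the signs reversed,

$$\begin{aligned}\tfrac12 e\,\langle X^\dagger X\rangle&\le M_-+Te^{-\beta e/2}&&(e>0),\\ \tfrac12|e|\,\langle XX^\dagger\rangle&\le M_++Te^{-\beta|e|/2}&&(e<0).\end{aligned} \tag{2.8}$$

Next put $A_1=F(e)(1-F(\omega))$ and $A_2=(1-F(e))F(\omega)$, so that $\ln(A_1/A_2)=\beta(\omega-e)$. Integrating the elementary inequality $4(\sqrt{A_1}-\sqrt{A_2})^2\le(A_1-A_2)\ln(A_1/A_2)$ against $\nu$ gives

$$\big\|\sqrt{1-F(e)}\,X\varrho^{1/2}-\sqrt{F(e)}\,\varrho^{1/2}X\big\|_{\rm HS}^2\le\tfrac14\beta\max(M_-,M_+). \tag{2.9}$$

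We therefore need only upper bounds on $M_\pm$.

### C. Single-particle estimates

Let $P_n$ project on the shell $h=n+\frac32$. We have

$$e^{-th}(x,x)=(2\pi\sinh t)^{-3/2}e^{-x^2\tanh(t/2)},\qquad P_n(x,x)\lesssim(n+1)^{1/2}. \tag{2.10}$$

The first is Mehler's formula. For the second, take $x$ on a coordinate axis. A 2-dimensional shell has density at most $1/\pi$ at the origin. Hence $\pi P_n(x,x)$ is at most the density of the lowest $n+1$ one-dimensional levels, which is bounded by the one-dimensional Mehler formula at $t=1/(n+1)$. It follows that $0\le U\lesssim1$.

Let $\Pi=\mathbf 1(h\le2\mu)$. Write $\psi=\psi^<+\psi^>$ with $\psi^<=\Pi\psi$, and let $N_>$ count the particles of either kind with $h>2\mu$. By (2.10), a normalized function with $h\le2\mu+O(1)$ is bounded by a constant times $\mu^{3/4}$. Expressing $x$ and $\nabla$ through ladder operators then gives, for fixed $k$ and $m$,

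$$\|\nabla^k\psi^<(x)\|\lesssim\mu^{3/4+k/2}(1+x^2/\mu)^{-m}. \tag{2.11}$$

Let $\varphi_j$ be real eigenfunctions of $\tilde h$ with eigenvalues $e_j$, and put $c_j=c(\varphi_j)$. A *window of width $E$*, with $1\le E\le2\mu$, is any set $I$ of indices with $|e_j|\le E$. We write $A$ for the associated projection and $\alpha=A\psi_\uparrow$. Because $U$ is bounded,

$$A\le\frac{2E^2}{\tilde h^2+E^2}\lesssim\frac{E^2}{(h-\mu)^2+E^2}. \tag{2.12}$$

From this, (2.10) and the min-max principle,

$$\|\alpha(x)\|^2=A(x,x)\lesssim E\mu^{1/2},\qquad\operatorname{tr}A\lesssim E\mu^2,\qquad\|\Delta A\|\lesssim\mu. \tag{2.13}$$

The eigenvalue equation and the interior gradient estimate for $\Delta$ then give

$$\|\Delta\alpha(x)\|\lesssim(x^2+\mu)E^{1/2}\mu^{1/4},\qquad\|\nabla\alpha(x)\|\lesssim(x^2+\mu)^{1/2}E^{1/2}\mu^{1/4}. \tag{2.14}$$

To pass between the eigenbases of $h$ and $\tilde h$ we use, for $1\le t\le2\mu$,

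$$\|\mathbf 1(h-\mu>t)\,\mathbf 1(\tilde h\le t/2)\|_{\rm HS}^2\le\sum_{e_j\le t/2}\frac{\|U\|^2}{(t-e_j)^2}\lesssim\frac{\mu^2}t. \tag{2.15}$$

The same bound holds with $h-\mu$ and $\tilde h$ interchanged, or with the signs of both reversed. In each case one sums over the eigenvectors of the factor of finite rank. We combine it with

$$\operatorname{tr}P\gamma\le2\operatorname{tr}Q\gamma+2\|(1-Q)P\|_{\rm HS}^2, \tag{2.16}$$

which holds for projections $P,Q$ and $0\le\gamma\le1$.

### D. Preliminary bounds on the Gibbs state

Using the Fermi sea as a trial state gives $-\ln Z\lesssim\mu^3$. Also $\ln\operatorname{tr}e^{-\beta H/2}\le\ln\operatorname{tr}e^{-\beta K/2}\lesssim\mu^2$. Hence $\ln\langle e^{\beta H/2}\rangle\lesssim\mu^3$, and

$$\langle H^2\rangle^{1/2},\ \langle K\rangle,\ \langle\mathcal V\rangle,\ N,\ \|\nabla\psi^>\|_\varrho^2\lesssim\mu^3,\qquad\langle d\Gamma(h)\rangle\lesssim\mu^4. \tag{2.17}$$

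The mean number of particles and holes is $\lesssim t\mu^2+\mu^3/t$ for every $1\le t\le\mu$, and so is $\lesssim\mu^{5/2}$. Let $n_\downarrow$ be the true density. Splitting $\psi_\downarrow$ into its particle and hole parts and using the Schwarz inequality gives $\|n_\downarrow-n_0\|_1\lesssim\mu^{11/4}$.

Define the pair field $\Phi_r(y)=\psi_\downarrow(y)\psi_\uparrow(y+r)$. Since $\int V(r)\|\Phi_r\|_\varrho^2\,dr=\langle\mathcal V\rangle$,

$$\int V(r)\|\Phi_r\|_\varrho\,dr\lesssim\mu^{3/4}. \tag{2.18}$$

We have $\Phi_rN_>=(N_>+2)\Phi_r-\psi_\downarrow^<\psi_\uparrow-\psi_\downarrow\psi_\uparrow^<$. The last two terms have $\varrho$-norm $\lesssim\mu^{9/4}$, so they contribute $O(\mu^3)$ to $\langle\mathcal VN_>\rangle$. As $K$ commutes with $N_>$ and $K\ge\mu N_>$,

$$\mu\langle N_>^2\rangle+\int V\|N_>^{1/2}\Phi_r\|_\varrho^2\,dr\le\operatorname{Re}\langle HN_>\rangle+O(\mu^3)\lesssim\mu^3\big(1+\langle N_>^2\rangle^{1/2}\big).$$

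Both sides are therefore $\lesssim\mu^5$, and

$$\int V(r)\|(N_>+1)^{1/2}\Phi_r\|_\varrho\,dr\lesssim\mu^{7/4}. \tag{2.19}$$

Finally let $P=\mathbf 1(2\mu<h\le\Lambda)$ with $\Lambda=\mu^{7/5}$. Sum (2.8) over the eigenmodes of $h-\mu$ in $P$, using $[c(\varphi),H]=c((h-\mu+W)\varphi)$. This gives

$$\mu\langle d\Gamma_\uparrow(P)\rangle\lesssim1+\int V(r)\,\|\psi_\downarrow\,(P\psi_\uparrow)(\cdot+r)\|_\varrho\|\Phi_r\|_\varrho\,dr\lesssim1+(\Lambda\mu)^{3/4}\langle N_>\rangle^{1/2}.$$

In the last step we split $\psi_\downarrow$, and bounded $\psi_\downarrow^<$ in norm in one part and $P\psi_\uparrow$ in norm in the other. The mean number of particles with $h>\Lambda$ is $\lesssim\mu^3/\Lambda$. Hence

$$\langle N_>\rangle\lesssim\mu^{8/5},\qquad\langle d\Gamma(\mathbf 1(|p|>3\sqrt\mu))\rangle\lesssim\mu^{8/5}. \tag{2.20}$$

The second bound follows from the first by (2.16), $\Pi\le e^{2\mu-h}$, and Mehler's formula in momentum space.

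## III. Removal and addition of a particle

In this section $I$ is a window of width $E$. For an operator with index $j$, the quantities $M_\pm$ are evaluated at $e=e_j$.

### A. Removal

Since $[c_j,H]=e_jc_j+c((W-U)\varphi_j)$,

$$\sum_{j\in I}M_-(c_j)=(\alpha,U\psi_\uparrow)-J,\qquad J=\int V(r)\,\big(\psi_\downarrow\,\alpha(\cdot+r),\Phi_r\big)\,dr. \tag{3.1}$$

We will show that the two terms nearly cancel. Put $G=\psi_\downarrow^<\alpha$, and for any kernel $\kappa$ put $B_\kappa=\int\kappa(r)\Phi_r\,dr$. By (2.11), (2.13) and (2.14),

$$\|G(y)\|+\mu^{-1/2}\|\nabla G(y)\|+\mu^{-1}\|\Delta G(y)\|\lesssim E^{1/2}\mu\,(1+y^2/\mu)^{-2}. \tag{3.2}$$

In particular $\|G\|_\varrho\lesssim E^{1/2}\mu^{7/4}$.

In the first argument of $J$, dropping $\psi_\downarrow^>$ costs $O(E^{1/2}\mu^{1/4}\mu^{4/5}\mu^{3/4})$. Replacing $\alpha(y+r)$ by $\alpha(y)$ then costs $O(\mu^{3/2}\ell(E\mu^3)^{1/2})$. Thus

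$$J=(G,B_V)+O(E^{1/2}\mu^{9/5}). \tag{3.3}$$

**The scattering length.** Let $\chi$ be a smooth radial cutoff equal to 1 on $|p|\le3$ and to 0 on $|p|\ge4$. With $\hat\kappa(p)=\int\kappa(r)e^{-ipr}dr$, define

$$\hat\eta=\chi(p/\sqrt\mu)\,\widehat{Vf},\qquad\hat\zeta=\hat\eta/p^2,\qquad u=1-f-\zeta.$$

Then $\|\zeta\|_\infty\lesssim\mu^{-1}$ and

$$(-\Delta+V)u=V-\eta-V\zeta. \tag{3.4}$$

The transform $\hat u=(1-\chi(p/\sqrt\mu))\widehat{Vf}/p^2$ vanishes for $|p|\le3\sqrt\mu$. For $m=0,1,2$ it satisfies $\|\nabla^m\hat u\|_2+\mu^{3/4}\|\nabla^m\hat u\|_\infty\lesssim\mu^{-7/4-m/2}$.

Splitting $\psi_\downarrow$ gives, for any constant $\kappa_0$,

$$\|B_\kappa-\kappa_0\psi_\downarrow^<\psi_\uparrow\|_\varrho\lesssim\|\kappa\|_2\langle N_>\rangle^{1/2}+\mu^{3/4}\langle d\Gamma_\uparrow(|\hat\kappa(-p)-\kappa_0|^2)\rangle^{1/2}. \tag{3.5}$$

We have $\|\eta\|_2\lesssim\mu^{-3/4}$, and $\hat\eta=g(1+O(\mu^{-2}))$ for $|p|\le3\sqrt\mu$. With (2.20) it follows that

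$$\|B_{r^mu}\|_\varrho\lesssim\mu^{-19/20-m/2},\qquad\|B_\eta-g\psi_\downarrow^<\psi_\uparrow^<\|_\varrho\lesssim\mu^{1/20}, \tag{3.6}$$

where $r^m$ is any monomial of degree $m\le2$.

The Gibbs state is stationary, so $\langle[\int G^\dagger B_u\,dy,H]\rangle=0$. That is,

$$(G,[B_u,H])=([G,H],B_u). \tag{3.7}$$

Using (3.4) we find

$$\begin{aligned}[B_u,H]={}&B_V-B_\eta-B_{V\zeta}-\nabla\!\cdot\!B_{\nabla u}\\&+(-\tfrac12\Delta+y^2-2\mu)B_u+y\!\cdot\!B_{ru}+\tfrac12B_{r^2u}\\&+\int u(r)\,[W'(y)+W(y+r)]\,\Phi_r(y)\,dr.\end{aligned} \tag{3.8}$$

We estimate the product with $G$ of every term after the first two.

(i) By (2.18), $B_{V\zeta}$ contributes $O(E^{1/2}\mu^{3/2})$.

(ii) In the second line we move the operators acting on $y$ onto $G$. By (3.2) and (3.6) the contribution is $O(E^{1/2}\mu^{9/5})$.

(iii) Consider $(\nabla G,B_{\nabla u})$, where $\|\nabla G\|_\varrho\lesssim E^{1/2}\mu^{9/4}$. The part of $B_{\nabla u}$ containing $\psi_\downarrow^<$ has $\varrho$-norm $\lesssim\mu^{-9/20}$, as in (3.5). In the part containing $\psi_\downarrow^>$, split $u=u_1+u_2$ into momenta below and above $\mu^{7/10}$. Then $\|\nabla u_1\|_2\lesssim\mu^{-23/20}$ and $\|u_2\|_2\lesssim\mu^{-37/20}$. For $u_2$ we use

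$$\int\nabla u_2(r)\,\psi_\uparrow(y+r)\,dr=-\nabla_y\,c(u_2(\cdot-y))$$

and integrate by parts in $y$. The two pieces are bounded by a constant times

$$E^{1/2}\mu^{9/4}\Big[\|\nabla u_1\|_2\,\mu^{4/5}+\|u_2\|_2\big(\|\nabla\psi^>\|_\varrho+\mu^{1/2}\mu^{4/5}\big)\Big]\lesssim E^{1/2}\mu^{19/10}.$$

(iv) In the last line, reorder the fields so that the creation operator from $W'$ or $W$ stands on the far left, and the two annihilators joined by $V$ stand on the far right. No contractions occur. The operator left in the middle is

$$G(y)^\dagger c(u(\cdot-y))\qquad\text{or}\qquad L(x)=\int u(x-y)\,G(y)^\dagger\psi_\downarrow(y)\,dy.$$

The first has norm $\lesssim E^{1/2}\mu^{-3/4}$. For the second write $G=\mathcal Y*(1-\Delta/\mu)G$, where $\mathcal Y$ is the Yukawa kernel. The weighted Schwarz inequality gives

$$\begin{aligned}\|L(x)\|&\lesssim E^{1/2}\mu\int dy'\,\|u(x-\cdot)\,\mathcal Y(\cdot-y')\|_2\\&\lesssim E^{1/2}\mu\,\|(1+\mu r^2)^{-1}\|_2\,\|(1+\mu r^2)u\|_2\,\|(1+\mu r^2)\mathcal Y\|_2\lesssim E^{1/2}\mu^{-3/4}.\end{aligned}$$

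The outer operators supply $N^{1/2}\mu^{3/4}$ by (2.18). The contribution is therefore $O(E^{1/2}\mu^{3/2})$.

We turn to the right side of (3.7). Here

$$[\alpha(x),\mathcal V]=\int dr\,V(r)\int dy\,A(x,y+r)\,\psi_\downarrow^\dagger(y)\,\Phi_r(y).$$

For the low part of $\psi_\downarrow^\dagger$ we use $\|A\|\le1$, (2.11) and (2.18). For the high part we use (2.13), (2.19) and the standard bound

$$\Big\|\int\psi^>(y)^\dagger\Theta(y)\,dy\Big\|^2\le\int\|(N_>+1)^{1/2}\Theta(y)\|^2dy$$

for vector-valued $\Theta$. The same argument applies with $\Pi$ in place of $A$. The results are

$$\|[\alpha,\mathcal V]\|_\varrho\lesssim E^{1/2}\mu^2,\qquad\|[\psi_\downarrow^<,\mathcal V]\|_\varrho\lesssim\mu^{5/2}. \tag{3.9}$$

Now

$$[G(y),\mathcal V]=\psi_\downarrow^<[\alpha,\mathcal V]+\alpha[\psi_\downarrow^<,\mathcal V]-\iint V(r)\,\Pi(y,y')A(y,y'+r)\,\Phi_r(y')\,dr\,dy'.$$

By Schur's test the last term has $\varrho$-norm $\lesssim E^{1/2}\mu^{7/4}$. Also $\|[G,K]\|_\varrho\lesssim E^{1/2}\mu^{11/4}$, because $\|(h-\mu)A\|$ and $\|(h-\mu)\Pi\|$ are $\lesssim\mu$. Hence $\|[G,H]\|_\varrho\lesssim E^{1/2}\mu^{11/4}$, and the right side of (3.7) is $O(E^{1/2}\mu^{9/5})$.

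We may therefore replace $B_V$ by $B_\eta$ in (3.3), and (3.6) yields

$$J=g\,(\alpha,\psi_\downarrow^{<\dagger}\psi_\downarrow^<\psi_\uparrow^<)+O(E^{1/2}\mu^{19/10}). \tag{3.10}$$

The potential has now been replaced by $g=4\pi a$.

**Density fluctuations.** Write $\psi_\sigma^<=\xi_{\sigma+}+\xi_{\sigma-}^\dagger$, where $\xi_+$ annihilates particles with $\mu<h\le2\mu$ and $\xi_-$ annihilates holes. Then $\psi_\downarrow^{<\dagger}\psi_\downarrow^<=n_0+\delta n$, where, with all fields of type $\downarrow$,

$$\delta n=\xi_+^\dagger\xi_+-\xi_-^\dagger\xi_-+\xi_-\xi_++\xi_+^\dagger\xi_-^\dagger.$$

Let $K_<$ be $\mu^2$ plus the expectation of the part of $K$ with $h\le2\mu$, so that $K_<\lesssim\mu^3$. For any of the four fields $\xi,\xi'$,

$$\|\xi\|_\varrho^2\lesssim\mu K_<^{1/2},\qquad\|\xi\xi'\|_\varrho\lesssim Q\equiv\mu^{1/4}(K_<\ln\mu)^{1/2}. \tag{3.11}$$

The first bound follows by separating the modes at $|h-\mu|=K_<^{1/2}/\mu$. For the second, decompose each field into dyadic pieces $\xi^{(t)}$ with $1+|h-\mu|\sim t$. These satisfy $\|\xi^{(t)}(y)\|^2\lesssim t\mu^{1/2}$ and $\sum_tt\|\xi^{(t)}\|_\varrho^2\lesssim K_<$. In each product, move the piece with smaller $t$ to the left and bound it in norm. Then apply the Schwarz inequality to the sum over the larger $t$.

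Let $\alpha^\#$ be $\alpha$ or $\alpha^\dagger$. The first three terms of $\delta n$ contribute $\lesssim(\operatorname{tr}A)^{1/2}\mu^{3/4}Q$ to $(\alpha^\#,\delta n\,\xi_{\uparrow\pm})$. The fourth, taken to act to the left, contributes $\lesssim Q\sup_y\|\alpha(y)\|\,\|\xi\|_\varrho$. Both are $\lesssim E^{1/2}\mu^{7/4}Q$.

The term $(\alpha,\delta n\,\xi_{\uparrow-}^\dagger)$ reduces to the complex conjugate of such an expression when $\alpha^\dagger$ and $\xi_{\uparrow-}^\dagger$ are anticommuted. Their anticommutator is a function bounded by a constant times $\mu^{3/4}\|\alpha(y)\|$. Its integral against $\langle\delta n\rangle$ is $\lesssim E^{1/2}(\mu^{7/4}Q+\mu^2K_<^{1/2})$.

Finally, $|(\alpha,U\psi_\uparrow^>)|\lesssim E^{1/2}\mu^{9/5}$. We insert these bounds in (3.1) and (3.10), taking for $I$ the indices with a given sign of $M_-(c_j)$. This gives

$$\sum_{|e_j|\le E}|M_-(c_j)|\lesssim E^{1/2}\big[\mu^{19/10}+(\mu K_<\ln\mu)^{1/2}\big]. \tag{3.12}$$

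### B. Addition

A particle created by $c_j^\dagger$ has no short-range correlations, so we must supply them. Put $r_0=\ell\mu^{1/20}$ and $r_1=\mu^{-1/2-1/40}$. Let $v$ be $1-f$, smoothly cut off between $|x|=r_0/2$ and $|x|=r_0$. From (2.2),

$$0\le v\le1,\quad|\nabla v|\lesssim\ell^{-1},\quad\|v\|_2^2\lesssim\ell^2r_0,\quad\|\nabla v\|_2^2\lesssim\ell,\quad\|\Delta v\|_2^2+\|Vv\|_2^2\lesssim\ell^{-1}.$$

We describe the $\downarrow$ particles by their positions $y_i$, and let $t_i$ be the distance from $y_i$ to its nearest $\downarrow$ neighbour. Let $\theta$ increase linearly from 0 at argument 1 to 1 at argument 2, and be constant otherwise. Define

$$z(x)=\sum_i\theta(t_i/r_1)\,v(x-y_i),\qquad d_j=c(z\varphi_j),\qquad b_j=c_j-d_j. \tag{3.13}$$

The nonzero terms of $z$ have disjoint supports. Hence $0\le z\le1$ and $\{b_j,b_j^\dagger\}\le1$.

Suppose $X$ acts on the $\uparrow$ particles and is a Lipschitz function of the $y_i$. Put $X_i=\nabla_iX$. Integration by parts in the $y_i$ gives

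$$\begin{aligned}\langle X^\dagger[H,X]\rangle={}&\operatorname{Re}\langle X^\dagger[d\Gamma_\uparrow(h-\mu+W),X]\rangle+\tfrac12\sum_i\langle X_i^\dagger X_i\rangle\\&+\tfrac12\sum_i\operatorname{Re}\langle(X_i^\dagger X-X^\dagger X_i)\cdot\nabla_i\rangle.\end{aligned} \tag{3.14}$$

**The difference $M_+-M_-$.** Because $(1-z)\varphi_j$ is real, the last term of (3.14) is the same for $X=b_j$ and $X=b_j^\dagger$. Subtracting the two identities and using $\tilde h\varphi_j=e_j\varphi_j$ gives

$$M_+(b_j)-M_-(b_j)\le\int\varphi_j^2\,\Big\langle\tfrac12|\nabla z|^2+\tfrac12\sum_i|\nabla_iz|^2+(W-U)(1-z)^2\Big\rangle\,dx.$$

The expectation in the integrand is at most

$$\kappa*n_\downarrow-U+\Big\langle\sum_{t_i<2r_1}V(x-y_i)\Big\rangle,\qquad\kappa=(|\nabla v|+C_0v/r_1)^2+V(1-v)^2+2\|U\|v,$$

with $C_0$ a constant. By (2.2), $\int\kappa=g(1+O(\mu^{-1/20}))$. We also have $\|n_\downarrow-n_0\|_1\lesssim\mu^{11/4}$ and $\|\nabla n_0\|_1\lesssim\mu^{7/2}$. Therefore $\|\kappa*n_\downarrow-U\|_1\lesssim\mu^{3/2-1/20}$.

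The Lieb–Yau inequality [20] states that $\sum_it_i^{-2}\lesssim\sum_i(-\Delta_i)$ on antisymmetric functions. The last term thus has $L^1$ norm $\lesssim\|V\|_1r_1^2\mu^4\lesssim\mu^{3/2-1/20}$. With (2.13),

$$\sum_{j\in I}\big[M_+(b_j)-M_-(b_j)\big]\lesssim E\mu^{2-1/20}. \tag{3.15}$$

**The effect of $d_j$ on $M_-$.** Let $\mathcal B$ be the union of the balls of radius $r_0$ about those $y_i$ with $t_i\ge r_1$. Choose smooth cutoffs $\chi_i$ on the scale $r_1$, equal to 1 on these balls and with disjoint supports. For $\varphi$ in the range of $A$, and for any function $\kappa$,

$$\sum_i\|(1-r_1^2\Delta)\chi_i\varphi\|_2^2\lesssim\|\varphi\|_2^2,\qquad\|\kappa(1-r_1^2\Delta)^{-1}\|_{\rm HS}\lesssim r_1^{-3/2}\|\kappa\|_2.$$

Each $\nabla_iz$ is a sum of boundedly many functions of $L^2$ norm $\lesssim\ell^{1/2}$, each supported in one ball. For almost every configuration, each ball occurs for at most two values of $i$. Consequently

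$$\|\mathbf 1_{\mathcal B}A\|^2\lesssim(r_0/r_1)^3\lesssim\mu^{-111/40},\qquad\sum_i\|(\nabla_iz)A\|_{\rm tr}^2\lesssim\ell r_1^{-3}E\mu^2. \tag{3.16}$$

From $\mathbf 1_{\mathcal B}\le2\Pi\mathbf 1_{\mathcal B}\Pi+2(1-\Pi)$ and (2.20) we get $\langle d\Gamma_\uparrow(\mathbf 1_{\mathcal B})\rangle\lesssim\mu^{8/5}$. Hence

$$\sum_I\langle d_j^\dagger d_j\rangle=\langle d\Gamma_\uparrow(zAz)\rangle\lesssim\mu^{-47/40},\qquad\sum_I\langle\{d_j,d_j^\dagger\}\rangle\lesssim E\mu^{1/2}N\|v\|_2^2\lesssim E\mu^{-19/20}. \tag{3.17}$$

Expanding $b_j$ gives

$$M_-(b_j)=M_-(c_j)+2\operatorname{Re}\langle d_j^\dagger c((W-U)\varphi_j)\rangle+M_-(d_j).$$

By (3.9) and (3.17), the cross terms sum to $O(E^{1/2}\mu^{3/2})$. For $\sum_IM_-(d_j)$ we take the three terms of (3.14) in turn.

(i) Together with $e_j\langle d_j^\dagger d_j\rangle$, the first is $-\operatorname{Re}\langle d_j^\dagger c(\phi_j)\rangle$, where

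$$\phi_j=\big(-\tfrac12\Delta z+(W-U)z\big)\varphi_j-\nabla z\cdot\nabla\varphi_j.$$

On the ball about $y_i$ we have $W=V(\cdot-y_i)$. Equations (2.13), (2.14) and (2.17) give

$$\sum_I\langle\|\phi_j\|_2^2\rangle\lesssim E\mu^{1/2}(\mu^3/\ell+\ell\mu^4)\lesssim E\mu^5.$$

By (3.17) the contribution is $\lesssim E^{1/2}\mu^{153/80}$.

(ii) The second is $\lesssim\ell^{-2}\mu^{-111/40}\langle d\Gamma_\uparrow(\mathbf 1_{\mathcal B})\rangle\lesssim\mu^{73/40}$.

(iii) In the third, the sum over $j$ produces $d\Gamma_\uparrow\big((\nabla_iz)Az-zA\nabla_iz\big)$. This has norm $\lesssim\|\mathbf 1_{\mathcal B}A\|\,\|(\nabla_iz)A\|_{\rm tr}$. By the Schwarz inequality, (3.16) and $\langle\sum_i-\Delta_i\rangle\lesssim\mu^4$, the contribution is $\lesssim E^{1/2}\mu^{33/20}$.

All these exponents are less than $2-1/20$. Put $\varepsilon_j=\max\{M_-(b_j),M_+(b_j),0\}$. Since $I$ was an arbitrary window, (3.12) and (3.15) give

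$$\sum_{|e_j|\le E}\varepsilon_j\lesssim E\mu^{2-1/20}+(E\mu K_<\ln\mu)^{1/2},\qquad1\le E\le2\mu. \tag{3.18}$$

## IV. Thermodynamic properties

### A. Particle number and entropy

Let $\bar n_j$ be $\langle c_j^\dagger c_j\rangle$ for $e_j>0$ and $\langle c_jc_j^\dagger\rangle$ for $e_j<0$. Applying (2.8) to $b_j$ gives

$$\bar n_j\lesssim\frac{\varepsilon_j+e^{-\beta|e_j|/2}}{|e_j|}+\langle\{d_j,d_j^\dagger\}\rangle. \tag{4.1}$$

By (2.15), (2.16) and (2.20), the modes with $e_j>2\mu$ hold $O(\mu^{8/5})$ particles.

We first use (3.18) with $E=2\mu$ and $K_<\lesssim\mu^3$. This shows that $\sum_{|e_j|>t/2}\bar n_j\lesssim\mu^{3-1/20}/t$ for $1\le t\le\mu$. By (2.15) and (2.16), the same bound holds for the number of particles and holes with $|h-\mu|>t$. A dyadic sum then gives $K_<\lesssim\mu^{3-1/20}\ln\mu$. Returning to (3.18) and (4.1), we find

$$\sum_{|e_j|\le E}\varepsilon_j\lesssim E\mu^{2-1/40}\ln\mu,\qquad\sum_{|e_j|>\ln^2\mu}\bar n_j\lesssim\mu^{2-1/40}\ln^2\mu. \tag{4.2}$$

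Call the modes with $|e_j|>\ln^2\mu$ *distant*. By subadditivity their joint entropy is at most $2\sum s(\bar n_j)$. We use $s(n)\le nt+e^{-t}$ with $t=4\ln(\mu+|e_j|)$. For $e_j>\mu^8$ we have $t\lesssim e_j\mu^{-4}$, and (2.17) applies. The joint entropy is thus $O(\mu^{2-1/40}\ln^3\mu)$. The corresponding particle, hole and entropy sums for $F(\tilde h)$ are $O(1)$.

For each of the remaining $O(\mu^2\ln^2\mu)$ modes, put $F_j=F(e_j)$ and

$$D_j=\sqrt{1-F_j}\,c_j\varrho^{1/2}-\sqrt{F_j}\,\varrho^{1/2}c_j,\qquad\delta_j=\|D_j\|_{\rm HS}.$$

Equations (2.9), (3.17) and (4.2) give $\sum\delta_j^2\lesssim\mu^{2-1/40}\ln^3\mu$. Moreover,

$$\|(1-F_j)c_j\varrho-F_j\varrho c_j\|_{\rm tr}=\big\|\sqrt{1-F_j}\,D_j\varrho^{1/2}+\sqrt{F_j}\,\varrho^{1/2}D_j\big\|_{\rm tr}\le2\delta_j. \tag{4.3}$$

List these modes, for both components, first in a Jordan–Wigner ordering. Let $\varrho_j$ be the state with the first $j-1$ of them traced out. Multiply the operator in (4.3) on the left by the Jordan–Wigner string of $c_j$ and take the partial trace. The string drops out, and we obtain

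$$\|(1-F_j)\sigma^-\varrho_j-F_j\varrho_j\sigma^-\|_{\rm tr}\le2\delta_j,$$

where $\sigma^-=|0\rangle\langle1|$ acts on mode $j$.

Write $\varrho_j$ as a $2\times2$ block matrix in the occupation of that mode. The last inequality bounds $(1-F_j)\varrho_j^{10}$, $F_j\varrho_j^{10}$ and $(1-F_j)\varrho_j^{11}-F_j\varrho_j^{00}$ in trace norm. Therefore

$$\|\varrho_j-\operatorname{diag}(1-F_j,F_j)\otimes\varrho_{j+1}\|_{\rm tr}\lesssim\delta_j. \tag{4.4}$$

In particular $\langle c_j^\dagger c_j\rangle=F_j+O(\delta_j)$.

We now use the Alicki–Fannes inequality [21]. If two states of a two-level system and a second system differ by $\delta\le1$ in trace norm, the conditional entropies of the two-level system differ by at most $4\delta\ln2+2s(\delta)$. The bound does not depend on the dimension of the second system, and extends by truncation to our states, which have finite entropy. It gives

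$$|S(\varrho_j)-S(\varrho_{j+1})-s(F_j)|\lesssim\delta_j^{9/10}.$$

By Hölder's inequality, $\sum\delta_j^{9/10}\lesssim\mu^{2-9/800}\ln^3\mu$. The sum over $j$ telescopes to $S$ minus the entropy of the distant modes. This proves both parts of (2.5).

### B. The de Haas–van Alphen terms

The traces in (2.5) can be evaluated by averaging over classical orbits, a method due to Weinstein [22] (see also Ref. [11]). We include the argument for completeness. By compactness we may assume that $T$, $\lambda$ and $\mu\bmod1$ converge.

Put $q=x/\sqrt{2\mu}$ and $p=-i\nabla/\sqrt{2\mu}$. By (2.10), $\mu^{-3/2}e^{-th/\mu}(x,x)\to(2\pi t)^{-3/2}e^{-tq^2}$. The continuity theorem for Laplace transforms shows that $U\to\lambda(1-q^2)_+^{3/2}$ pointwise in $q$. The integrals converge too, so the convergence holds in $L^1(dq)$.

Let $\phi$ be $F$ or $s\circ F$, so that $\phi'$ is a Schwartz function. Interpolate between two bounded potentials and use the second inequality in (2.12) with $E=1$. This gives

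$$|\operatorname{tr}\phi(h+U-\mu)-\operatorname{tr}\phi(h+U_1-\mu)|\lesssim\mu^2\|U-U_1\|_{L^1(dq)}.$$

It is therefore enough to treat a fixed smooth $U_1(q)$ of compact support, and to let it approach $\lambda(1-q^2)_+^{3/2}$ at the end. With $h_\tau=h+\tau U_1-\mu$,

$$\operatorname{tr}[\phi(h_1)-\phi(h_0)]=\int_0^1d\tau\sum_n\operatorname{tr}[P_nU_1\phi'(h_\tau)]. \tag{4.5}$$

An eigenfunction of $h_\tau$ with eigenvalue $e$ has norm $\lesssim(1+|e|)/L$ in the shells with $|n+\frac32-\mu|>L$. These shells contribute $O(\mu^2/L)$, so we may keep $n-\mu$ bounded.

Write $\phi'(h_\tau)$ as a Fourier integral and expand $e^{ith_\tau}$ in its norm-convergent Dyson series. Each term contains a product of operators $U_1(q\cos\vartheta+p\sin\vartheta)$. Since $[q,p]=O(1/\mu)$, the normalized trace of such a product over $P_n$ tends to its classical average over the sphere $q^2+p^2=1$. The limiting measure is uniform because it is $U(3)$ invariant.

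After resummation, $\operatorname{tr}[P_nU_1\phi'(h_\tau)]/\operatorname{tr}P_n$ equals, up to $o(1)$, the average over orbits $q(\vartheta)$ of $\langle n|U_1\phi'(D)|n\rangle$. Here $|n\rangle$ is the $n$th Fourier mode on the circle and

$$D=-i\partial_\vartheta+\tau U_1(q(\vartheta))+\tfrac32-\mu.$$

If $\bar U$ is the average of $U_1$ on the orbit, $D$ has eigenvalues $n+\frac32-\mu+\tau\bar U$ and eigenfunctions of constant modulus. The sum over $n$ is therefore $\bar U\sum_n\phi'(n+\frac32-\mu+\tau\bar U)$, and the $\tau$ integral is immediate.

It remains to find the distribution of $\bar U$. Let $\mathsf z=q^2-p^2+2i\,q\cdot p$. Up to a shift of $\vartheta$, we have $1-q(\vartheta)^2=\frac12(1+|\mathsf z|\cos2\vartheta)$. The Gram matrix of two Gaussian vectors in $\mathbb R^3$ has a Wishart density that depends only on its trace. Hence $\mathsf z$ is uniform on the unit disc, and $t=|\mathsf z|^2$ is uniform on $[0,1]$. The limiting orbit average is $\lambda w(t)$, with

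$$w(t)=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\Big(\frac{1+\sqrt t\cos\vartheta}2\Big)^{3/2}=2^{-3/2}\,{}_2F_1\big(-\tfrac34,-\tfrac14;1;t\big). \tag{4.6}$$

This agrees with the WKB level shift of Refs. [7,10]. Since $2\operatorname{tr}P_n\sim\mu^2$,

$$2\operatorname{tr}[\phi(\tilde h)-\phi(h-\mu)]=\mu^2\int_0^1dt\sum_{n\in\mathbb Z}\Big[\phi\big(n+\tfrac32-\mu+\lambda w(t)\big)-\phi\big(n+\tfrac32-\mu\big)\Big]+o(\mu^2).$$

We apply Poisson summation to this and to the ideal gas sums, whose evaluation is given in Ref. [3]. Define

$$R_k(\lambda)=\int_0^1e^{-2\pi ik\lambda w(t)}\,dt,\qquad Z_k=(-1)^kR_k(\lambda)\,e^{2\pi ikm},\qquad\theta_k=2\pi^2kT, \tag{4.7}$$

and, using $\int_0^1w\,dt=128/(105\pi)$,

$$\begin{aligned}\mathcal N(m,T)&=m-\frac{128\lambda}{105\pi}+2\pi T\sum_{k=1}^\infty\frac{\operatorname{Im}Z_k}{\sinh\theta_k},\\ \mathcal S(m,T)&=\frac{\pi^2T}3+\sum_{k=1}^\infty\frac{\theta_k\coth\theta_k-1}{k\sinh\theta_k}\operatorname{Re}Z_k.\end{aligned} \tag{4.8}$$

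Equation (2.5) then shows that the interacting gas satisfies

$$\boxed{N=\frac{\mu^3}3+\mu^2\big[\mathcal N(\mu,T)-\mu\big]+o(\mu^2),\qquad S=\mu^2\mathcal S(\mu,T)+o(\mu^2),} \tag{4.9}$$

uniformly for $T$ and $\lambda$ in compact subsets of $(0,\infty)$.

### C. Chemical potential

We now prescribe $N$, with $a\sqrt N$ in a compact subset of $(0,\infty)$. The particle number increases with $\mu$, and $\mathcal N(m,T)-m$ is bounded. Equation (4.9) therefore gives $\mu=(3N)^{1/3}+O(1)$, and (2.3) may be replaced by

$$\lambda=\frac{4\sqrt6}{3\pi}\,a\sqrt N.$$

The derivative $\partial_m\mathcal N=-\int_0^1dt\sum_nF'(n+\frac32-m+\lambda w)$ is positive and periodic in $m$, and so is bounded away from zero. Inverting (4.9), we obtain

$$\boxed{\mu=m+o(1),\quad\text{where }m\text{ is the unique solution of }\ \mathcal N(m,T)=(3N)^{1/3}.} \tag{4.10}$$

The steps appear if we let $T\to0$ in this limiting formula. Then $\mathcal N\to\int_0^1\lfloor m+\frac12-\lambda w(t)\rfloor\,dt$. The function $w$ increases from $w_0=2^{-3/2}$ to $w_1=4/(3\pi)$. Thus $m$ jumps by $1-\lambda(w_1-w_0)$ at each shell closure when this number is positive, and is continuous otherwise. The jumps disappear at $a\sqrt N\simeq13.6$, with $a$ in units of the oscillator length. This is the first supershell node of Ref. [10].

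### D. Specific heat

The specific heat is $C=T(\partial S/\partial T)_N$. Its integral over temperature equals $[TS]-\int S\,dT$, to which (4.9) and (4.10) apply. Using $\partial_m\mathcal S=\partial_T\mathcal N$, we find for any fixed $0<T_1<T_2$ that

$$\boxed{\int_{T_1}^{T_2}C\,dT=(3N)^{2/3}\int_{T_1}^{T_2}\frac{\pi^2T}3\Big\{1+\Sigma_1-12\frac{\Sigma_2^2}{\Sigma_3}\Big\}dT+o(N^{2/3}).} \tag{4.11}$$

Here $m$ is given by (4.10), and

$$\begin{aligned}\Sigma_1&=12\sum_{k=1}^\infty\Big[\frac{\cosh\theta_k}{\sinh^2\theta_k}-\frac{\theta_k}2\Big(\frac1{\sinh\theta_k}+\frac2{\sinh^3\theta_k}\Big)\Big]\operatorname{Re}Z_k,\\ \Sigma_2&=\sum_{k=1}^\infty\frac{1-\theta_k\coth\theta_k}{\sinh\theta_k}\operatorname{Im}Z_k,\qquad\Sigma_3=1+\sum_{k=1}^\infty\frac{2\theta_k}{\sinh\theta_k}\operatorname{Re}Z_k.\end{aligned} \tag{4.12}$$

Setting $R_k=1$ gives the sums of Ref. [3]. Apart from the shift of $m$, the whole effect of the interaction is contained in the factors $R_k$.

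## V. Discussion and conclusions

We have extended the ideal gas formulae of Ref. [3] to the exact Gibbs state of a dilute repulsive two-component gas, for any fixed value of $a\sqrt N$. The interaction energy per particle may be any fixed multiple of the level spacing. The scattering length may be arbitrarily far from its Born approximation.

This answers, in the dilute regime, the question about multi-component gases raised in Ref. [3]. The period of the oscillations in $(3N)^{1/3}$ is unchanged, but their amplitudes and phases are not, since $|R_k|<1$ for $\lambda>0$.

The form of the modulation follows from (4.6). The series for $w$ has positive coefficients, so $dt/dw$ decreases strictly, from $32\sqrt2/3$ at $w_0$ to $4\pi$ at $w_1$. With $\tau=2\pi k\lambda$, integration by parts gives

$$-\tau\operatorname{Im}\big(e^{i\tau w_0}R_k\big)=4\pi\big[1-\cos\tau(w_1-w_0)\big]+\int_{w_0}^{w_1}\big[1-\cos\tau(w-w_0)\big]\Big|\frac{d^2t}{dw^2}\Big|\,dw>0.$$

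As $\tau\to\infty$, the same integration by parts gives

$$i\tau R_k=\tfrac{32\sqrt2}3\,e^{-i\tau w_0}-4\pi\,e^{-i\tau w_1}+o(1).$$

The amplitude therefore beats, decays as $1/(a\sqrt N)$, and never vanishes. Beats with incomplete nodes were seen in the mean-field calculations of Refs. [8,10]. Our results show that they survive the correlations those calculations omit, even though the correlation energy is as large as the shell energy.

The proof has several limitations. It requires a bounded repulsive potential, so hard spheres and attractive gases are not covered. The limit $N\to\infty$ is taken before $T\to0$ or $\lambda\to\infty$. The specific heat is obtained after integration over an arbitrarily short fixed temperature interval, and not pointwise. Finally, a single-component gas interacts through $p$-wave scattering, which shifts its shells appreciably only at much larger values of $k_F\ell$. The expectation stated for that case in Ref. [3] is not settled here.
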